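\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Tunnelling in the confined Stark effect]{On the tunnelling of low-lying states in the two-dimensional confined Stark effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Dirichlet Stark operator on a bounded planar domain when the potential is minimal at two boundary points. In the semiclassical limit we determine, with its constant, the exponentially small gap at each avoided crossing of the lowest levels. No symmetry is assumed, and our hypotheses hold for a dense set of such domains. The tunnelling path alternates between arcs of the boundary and parabolas in the interior. The exponent contains a term of order $h^{-1/3}$, and each parabola multiplies the gap by an explicit constant times $h^{1/6}$.
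\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^2$ be open, bounded and connected, and let
\[
\Lc_h=-h^2\Delta+x_1
\]
act in $L^2(\Omega)$ with Dirichlet conditions. The limit $h\to0_+$ describes a strong electric field, which presses the particle against the boundary where $x_1$ is least. We normalise this least value to be zero. If it is attained at a single point, near which $\partial\Omega$ is smooth with curvature $\kappa_0>0$, then a theorem of Cornean, Krej\v{c}i\v{r}\'{\i}k, Pedersen, Raymond and Stockmeyer \cite{CKPRS} gives
\begin{equation}\label{eq:ladder}
\lambda_k(\Lc_h)=z_1h^{2/3}+(2k-1)\sqrt{\kappa_0/2}\,h+\Oh(h^{4/3})
\end{equation}
for each fixed $k$. Here $-z_1$ is the first zero of the Airy function. Under the same hypothesis, Read \cite{Read} obtained Weyl-type laws for the number and the density of low-lying states.

When the outer boundary of $\Omega$ is not convex, there are field directions for which the minimum is not unique. Two minima carry two ladders \eqref{eq:ladder}. These slide past each other as the field turns, and at each crossing a state moves from one minimum to the other. The gaps at the crossings are smaller than any power of $h$, and our aim is to compute them. The symmetric case was proposed in \cite[Remark 1.3]{CKPRS}. Guedes Bonthonneau, Morin and Raymond \cite{GMR} recently treated linear wells in one dimension, with the Stark problem among their motivations. We are not aware of an earlier tunnelling formula for $\Lc_h$ in two dimensions.

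For interior wells, the splitting is governed by the shortest path between them in the Agmon metric, by the work of Simon \cite{Simon} and of Helffer and Sj\"ostrand \cite{HS}. Formulas for wells on the boundary are known for the Robin Laplacian \cite{HKR} and the magnetic Neumann Laplacian \cite{BHR}. In those problems the boundary attracts the particle, and tunnelling is described by an operator on the boundary curve. A Dirichlet wall is instead an obstacle for the Agmon metric. The shortest path can follow it, leave it and return to it several times, and the eigenfunction is diffracted at each of these events. A related effect occurs for the heat kernel behind a convex obstacle, where an Airy correction to the exponent was found by Buslaev \cite{Buslaev} and studied in \cite{IK,Hsu,Harge}.

\subsection{Main results}

From now on $\partial\Omega$ is $C^\infty$. We write $\nu$ for its inward unit normal and $\kappa$ for its curvature, which is positive where $\Omega$ is strictly convex. Our first assumption is the following.

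\smallskip
\noindent\textbf{(A1)} \emph{We have $x_1\ge0$ on $\overline\Omega$, with equality at exactly two points $X_\pm=(0,y_\pm)$, where $y_-<y_+$. The curvatures $\kappa_\pm$ at these points are positive.}
\smallskip

Put $\omega_\pm=\sqrt{\kappa_\pm/2}$. A \emph{minimal path} is a path in $\overline\Omega$ from $X_-$ to $X_+$ of least Agmon length $\int\sqrt{x_1}\dd\ell$. The force with which such a path presses on the wall is
\[
b=\nu_1-2\kappa x_1 .
\]

\noindent\textbf{(A2)} \emph{There is exactly one minimal path $\Gamma$. It is a $C^1$ curve made of closed arcs $C_0,\dots,C_m\subset\partial\Omega$ of positive length, $m\ge0$, and open arcs $F_j\subset\Omega$ leading from $C_{j-1}$ to $C_j$. On each $C_j$ we have $b>0$. The angle $\alpha_j$ through which the tangent turns along $F_j$ is less than $\pi/2$.}
\smallskip

The $F_j$ are arcs of parabolas, possibly degenerate. Minimality alone forces $b\ge0$ and $\alpha_j\le\pi/2$, so (A2) is a non-degeneracy condition. We parametrise $\Gamma$ by arc length $\ell\in[0,L]$, set $b=0$ on the $F_j$, and define
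\[
S=\int_\Gamma\sqrt{x_1}\dd\ell,\qquad S_1=z_1\int_\Gamma\frac{b^{2/3}-1}{2\sqrt{x_1}}\dd\ell .
\]
If $b_j,b_j'>0$ are the values of $b$ at the ends of $F_j$ and $\mathfrak a=\Ai'(-z_1)$, we put
\[
T_j=\int_{F_j}\frac{\mathrm{d}\ell}{2\sqrt{x_1}},\qquad
D_j=\frac{1}{2\mathfrak a^2\,(b_jb_j')^{1/6}\sqrt{\pi T_j\cos\alpha_j}} .
\]

Turning the field through an angle of order $h$ leads to the Dirichlet operator
\[
\Lc_{h,\beta}=-h^2\Delta+x_1+h\beta x_2 .
\]
Fix levels $k_\pm\ge1$ in the two wells and let $k=k_-+k_+$. Let $\mu(x)=\mu_0-\beta_0x_2$ be the affine function with $\mu(X_\pm)=(2k_\pm-1)\omega_\pm$. To leading order the two levels cross at $\beta=\beta_0$. Finally, set
\[
K=\frac{4}{\sqrt\pi}\prod_\pm\frac{\omega_\pm^{3/4}(2\omega_\pm)^{(k_\pm-1)/2}}{\sqrt{(k_\pm-1)!}}\;\prod_{j=1}^mD_j\;
\lim_{\delta\to0_+}\delta^{k-1}\exp\int_\delta^{L-\delta}\frac{\mu}{2\sqrt{x_1}}\dd\ell .
\]
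The limit is finite and positive, and $S_1$ is finite, because at distance $s$ from $X_\pm$ along the boundary $\sqrt{x_1}=\omega_\pm s+\Oh(s^2)$ and $b=1+\Oh(s^2)$.

\begin{theorem}\label{thm:gap}
Assume \textup{(A1)} and \textup{(A2)}, and let
\[
G(h)=K\,h^{\frac{3-k}{2}+\frac m6}\exp\Big(-\frac Sh-\frac{S_1}{h^{1/3}}\Big).
\]
There are $c>0$ and $\beta_h=\beta_0+\Oh(h^{1/3})$ such that, as $h\to0_+$,
\[
\lambda_k(\Lc_{h,\beta})-\lambda_{k-1}(\Lc_{h,\beta})
=\big(1+\Oh(h^{1/3})\big)\sqrt{h^2(y_+-y_-)^2(\beta-\beta_h)^2+G(h)^2},
\]
uniformly for $|\beta-\beta_0|\le c$. If $\Omega$ is symmetric under $x_2\mapsto-x_2$ and $k_-=k_+=n$, then $\beta_h=0$, so that
\[
\lambda_{2n}(\Lc_h)-\lambda_{2n-1}(\Lc_h)=\big(1+\Oh(h^{1/3})\big)G(h).
\]
\end{theorem}

Even for $m=0$ this is not the formula suggested by freezing the tangential variable, which would put $\nu_1$ in place of $b$. The centrifugal term $-2\kappa x_1$ is negligible near the wells, but it enters the exponent. Our second result shows that every domain satisfying (A1) is a limit of domains covered by the theorem.

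\begin{theorem}\label{thm:dense}
The domains satisfying \textup{(A1)} and \textup{(A2)} are dense, in the $C^\infty$ topology, among those satisfying \textup{(A1)}.
\end{theorem}

The reduction to a $2\times2$ matrix and the logarithmic correction of the Agmon weight come from \cite{HS}; see also \cite{DS}. To describe a wave that follows the wall and then leaves it, we adapt the ansatz of Lewis, Bleistein and Ludwig \cite{LBL} to imaginary momenta. The main difficulty is the return to the wall, where we construct no approximate solution. Instead we prove a decay estimate that is sharp up to powers of $h$ along the whole path. We then show that on each boundary arc a solution with this decay is a multiple of a single wave. The multiple is found from a conserved flux, in the spirit of the reciprocity in Keller's theory of diffraction \cite{Keller}.

Section \ref{sec:decay} contains the decay estimate and Section \ref{sec:waves} the analysis of the waves. The two theorems are proved in Sections \ref{sec:gap} and \ref{sec:dense}.

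\section{Decay estimates along the minimal path}\label{sec:decay}

We write $\eps=h^{1/3}$ and $\Lc=\Lc_{h,\beta}$. Functions are real, $\|\cdot\|$ is the $L^2$ norm, and $c,C>0$ are constants independent of $h$. In this section $\beta=\Oh(1)$ and $\lambda=z_1\eps^2+\Oh(h)$. Let $d_\pm$ be the Agmon distance in $\overline\Omega$ from $X_\pm$. The interior geodesics of the Agmon metric are the projections of the \emph{rays}
\begin{equation}\label{eq:ray}
x(r)=x(0)+2r\xi(0)+r^2e_1,\qquad \xi(r)=\xi(0)+re_1,\qquad |\xi|^2=x_1 .
\end{equation}
Along a ray $\mathrm d\ell=2\sqrt{x_1}\dd r$, so $T_j$ is the time spent on $F_j$.

Prolong $\Gamma$ slightly along $\partial\Omega$ at both ends. Let $\nn$ be a continuous unit normal to this curve, and write $\Gamma''=\varkappa\nn$ and $\sigma=\sqrt{\Gamma_1}$. The curvature $\varkappa$ is piecewise smooth. For small $\delta$, the formula $x=\Gamma(\ell)+n\,\nn(\ell)$ defines bi-Lipschitz coordinates on $|n|<\delta$, $-\delta<\ell<L+\delta$. Let $\Nc$ be the part of $\overline\Omega$ that they cover. We have $\mathrm dx=(1-\varkappa n)\dd n\dd\ell$, and we put $\partial=\Gamma'(\ell)\cdot\nabla=(1-\varkappa n)^{-1}\partial_\ell$. The letter $t$ denotes the distance to $\partial\Omega$. Over a boundary arc a fibre of $\Nc$ is $\{0\le t<\delta\}$, with $t=|n|$.

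Define
\[
\phi_0(\ell)=\int_0^\ell\sigma,\qquad \phi_1(\ell)=z_1\int_0^\ell\frac{b^{2/3}-1}{2\sigma}
\]
on $[0,L]$, and continue them as constants beyond the ends. Our weight is
\[
\Phi=\phi+\eps^2\phi_1(\ell),\qquad \phi=\phi_0(\ell)+\tfrac12q(\ell)n^2,
\]
with $q$ given by the next lemma.

\begin{lemma}\label{lem:sub}
For suitable $q\in C_0^\infty(0,L)$ and small $\delta$, the function $U=x_1-|\nabla\phi|^2$ satisfies $U\ge c\dist(x,\Gamma)^2$ in $\Nc$, and $U=bt+\Oh(t^2)$ over each $C_j$. Moreover, $d_->\phi$ at all points near $\Gamma$ that do not lie on $\Gamma$.
\end{lemma}

\begin{proof}
Beyond the ends of $\Gamma$ we have $U=x_1$, which satisfies the lower bound. For $0\le\ell\le L$, the identity $x_1=\sigma^2+\nn_1n$ gives
\[
U=(\nn_1-2\varkappa\sigma^2)\,n-(\sigma q'+q^2+3\varkappa^2\sigma^2)\,n^2+\Oh(|n|^3).
\]
The first term is $bt$ over $C_j$, and it vanishes over $F_j$ by \eqref{eq:ray}. It is therefore enough to make the second bracket negative on each $\overline{F_j}$.

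Parametrise this arc by $r\in[0,T_j]$. Differentiation shows that, for any $r_0$,
\begin{equation}\label{eq:jacobi}
J(r)=(r-r_0)\,\frac{\xi(r_0)\cdot\xi(r)}{|\xi(r)|}\quad\text{solves}\quad \ddot J+12\varkappa^2\sigma^2J=0 .
\end{equation}
Hence $q=\dot J/2J$ makes the bracket vanish. The affine function $\xi(0)\cdot\xi(r)$ is positive on $[0,T_j]$ because $\alpha_j<\pi/2$. So $J>0$ there if $r_0<0$ is small. By continuous dependence for the Riccati equation, the bracket can also be made equal to a small negative constant. We extend $q$ arbitrarily over the boundary arcs.

It follows that a path in $\Nc$ from $X_-$ to $x$ has Agmon length at least $\phi(x)$, with strict inequality unless it stays on $\Gamma$. If $x$ is close enough to $\Gamma$, all shortest paths from $X_-$ to $x$ lie in $\Nc$. Otherwise a limit of such paths, continued along $\Gamma$, would be a second minimal path. This proves the last assertion, which is the only one that uses the uniqueness of $\Gamma$.
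\end{proof}

For a Lipschitz weight $\Psi$ let
\[
Q_\Psi(w)=\int h^2|\nabla w|^2+\big(x_1+h\beta x_2-\lambda-|\nabla\Psi|^2\big)w^2\dd x .
\]
Agmon's identity reads $\langle(\Lc-\lambda)w,e^{2\Psi/h}w\rangle=Q_\Psi(e^{\Psi/h}w)$. For $w\in H_0^1(\Omega)$ supported in $\Nc$ we write
\[
Q_\Phi(w)=\|h\partial w\|^2+\int\mathfrak q_\ell(w)\dd\ell,
\]
where $\mathfrak q_\ell$ is the integral of the remaining terms over the fibre. Let $\|\cdot\|_\ell$ be the $L^2$ norm on the fibre for the measure $(1-\varkappa n)\dd n$. Over $C_j$, let $e_\ell$ be the positive multiple of $\Ai(b^{1/3}t/\eps^2-z_1)$ of norm one in $L^2(\R_+,\mathrm dt)$.

\begin{lemma}\label{lem:fibre}
For $\ell<L$ and small $\delta$ we have
\[
\mathfrak q_\ell(w)+Ch\|w\|_\ell^2\ge
\begin{cases}
c\,\ell^2\|w\|_\ell^2&\text{if }\ell<0,\\
0&\text{if }\Gamma(\ell)\in F_j,\\
c\,\eps^2\big(\|w\|_\ell^2-(\int we_\ell\dd t)^2\big)&\text{if }\Gamma(\ell)\in C_j.
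\end{cases}
\]
In particular $\mathfrak q_\ell(w)\ge-Ch\|w\|_\ell^2$.
\end{lemma}

\begin{proof}
For $0<\ell<L$ the definition of $\phi_1$ gives
\[
x_1+h\beta x_2-\lambda-|\nabla\Phi|^2\ge U-z_1b^{2/3}\eps^2-C\eps^2|n|-Ch .
\]
Over $F_j$ the right side is at least $-Ch$, since $U\ge cn^2$ and $b=0$. Over $C_j$ it is at least $bt-Ct^2-z_1b^{2/3}\eps^2-Ch$.

In the latter case, replace $w$ by $(1-\varkappa n)^{1/2}w$, which flattens the measure at the cost of a potential $\Oh(h^2)$. Then localise with a partition $\chi_1(t/\sqrt h)^2+\chi_2(t/\sqrt h)^2=1$, where $\chi_1$ is supported in $[0,2]$ and $\chi_2$ in $[1,\infty)$. The localisation error is $\Oh(h)$. On the support of $\chi_2$ we have $bt-Ct^2\ge c\sqrt h\gg\eps^2$. On the support of $\chi_1$ we have $t^2\le4h$, and we use the Dirichlet operator $-h^2\partial_t^2+bt$ on $\R_+$. Its ground state is $e_\ell$, with eigenvalue $z_1b^{2/3}\eps^2$, and its spectral gap is at least $c\eps^2$. This proves the third bound with $\chi_1(1-\varkappa n)^{1/2}e_\ell$ in place of $e_\ell$. These two functions differ by $\Oh(\eps^2)$ in $L^2$, which is harmless.

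For $\ell<0$ we have $\Phi=0$ and $x_1=\sigma^2+\nu_1t$, with $\sigma^2\ge c\ell^2$ and $\nu_1=1+\Oh(\ell^2)$. The same Airy operator, with $\nu_1$ in place of $b$, gives the first bound.
\end{proof}

\begin{proposition}\label{prop:agmon}
Fix $\ell_0<L$ and $\Phi_*>0$, and let $\Psi=\min(\Phi,\Phi_*)$. If $w\in H^2\cap H_0^1(\Omega)$ is supported in $\Nc\cap\{\ell\le\ell_0\}$ and $h$ is small, then
\[
\|e^{\Psi/h}w\|+\|e^{\Psi/h}\nabla w\|\le h^{-C}\Big(\|e^{\Psi/h}(\Lc-\lambda)w\|+\|w\|_{L^2(\{|\ell|\le\eps\})}\Big).
\]
\end{proposition}

\begin{proof}
Let $\Phi_M=\Phi-Mh\log(1+\ell_+^2/h)$. For $0\le\ell\le\ell_0$ we have $\partial_\ell\Phi\ge c\ell$. For $\ell\ge\sqrt h$, the derivative of the subtracted term lies between $Mh/\ell$ and $2Mh/\ell$. Hence there is $C_M$ such that
\[
|\nabla\Phi_M|^2\le|\nabla\Phi|^2-cMh\qquad\text{for } C_M\sqrt h\le\ell\le\ell_0 .
\]
On the set $\mathcal B=\{|\ell|\le C_M\sqrt h\}$, both $\Phi_M$ and $|\nabla\Phi_M|^2$ are $\Oh(h)$. Put $\Psi_M=\min(\Phi_M,\Phi_*)$, so that $|\nabla\Psi_M|\le|\nabla\Phi_M|$, and let $\tilde w=e^{\Psi_M/h}w$. If $M$ and then $C_M$ are large, Lemma \ref{lem:fibre} gives
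\[
h\|\tilde w\|^2\le Q_{\Psi_M}(\tilde w)+Ch\|w\|_{L^2(\mathcal B)}^2 .
\]
Also $\|h\nabla\tilde w\|^2\le Q_{\Psi_M}(\tilde w)+C\|\tilde w\|^2$. The claim follows from Agmon's identity, because $|\Psi_M-\Psi|\le Ch|\log h|$.
\end{proof}

We call a family $w$ \emph{tempered} near an arc of $\Gamma$ if $e^{\Phi/h}w$ and $e^{\Phi/h}\nabla w$ are $\Oh(h^{-C})$ in $L^2$ of a fixed neighbourhood of the arc in $\overline\Omega$. We call it \emph{negligible} if they are $\Oh(h^\infty)$ there.

\section{Semiclassical approximation along the minimal path}\label{sec:waves}

We now take
\[
\beta=\beta_0+\eps\beta_1,\qquad\lambda=z_1\eps^2+h\mu_0+\eps^4\Lambda,
\]
with bounded parameters $\beta_1$ and $\Lambda$. The potential of $\Lc-\lambda$ is then
\[
\mathcal V=x_1-z_1\eps^2-h\mu(x)+\eps^4(\beta_1x_2-\Lambda).
\]
Fix a primitive $I(\ell)$ of $\mu/2\sigma$ on $(0,L)$. Let $\Gamma_j^+$ and $\Gamma_j^-$ be the arcs $C_j\cup F_{j+1}$ and $F_j\cup C_j$ with their endpoints removed, where $F_0=F_{m+1}=\emptyset$. The phrase ``near $\Gamma_j^\pm$'' means near an arbitrary but fixed compact subarc.

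\begin{proposition}\label{prop:waves}
Near $\Gamma_j^\pm$ there is a smooth function $v_j^\pm$, vanishing on $\partial\Omega$, with
\begin{equation}\label{eq:size}
\begin{gathered}
|v_j^\pm|+h|\nabla v_j^\pm|\le Ce^{\mp\Phi/h}e^{-c\dist(x,\Gamma)^3/h},\\
(\Lc-\lambda)v_j^\pm=\Oh(h^\infty)e^{\mp\Phi/h}.
\end{gathered}
\end{equation}
Over the interior of $C_j$, with $\hat t=t/\eps^2$, it satisfies
\begin{equation}\label{eq:layer}
\begin{gathered}
e^{\pm\Phi/h}v_j^\pm=\sigma^{-1/2}b^{1/6}e^{\pm I}\Ai(b^{1/3}\hat t-z_1)+\Oh(\eps e^{-c\hat t^{3/2}}),\\
\partial(e^{\pm\Phi/h}v_j^\pm)=\Oh(e^{-c\hat t^{3/2}}).
\end{gathered}
\end{equation}
\end{proposition}

\begin{proof}
We construct $v_j^+$. For $v_j^-$ one reverses $\Gamma$ and changes the signs of $\phi$, $\phi_1$ and $I$.

\emph{Step 1: the phase.} Let $\gamma(s)$ be the arc-length parametrisation of $\partial\Omega$ near $C_j$ that agrees with $\Gamma$ on $C_j$. In this proof $\sigma=\sqrt{\gamma_1}$ and $p=\sigma\gamma'$. The rays tangent to the boundary are
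\[
x(s,r)=\gamma(s)+2rp(s)+r^2e_1,\qquad \xi(s,r)=p(s)+re_1 .
\]
Define $\psi(s,r)$ by $\partial_r\psi=2|\xi|^2$ and $\partial_s\psi(s,0)=\sigma$, with $\psi(s,0)=\phi_0(s)$ on $C_j$. From $2\sigma p'=e_1-b\nu$ we obtain $\mathrm d\psi=\xi\cdot\mathrm dx$ and
\begin{equation}\label{eq:fold}
t=br^2+\Oh(r^3),\quad \partial_sx=\frac{\xi-rb\nu}{\sigma},\quad
\mathcal J:=\Big|\det\frac{\partial x}{\partial(s,r)}\Big|=\frac{2b\,|r\,p\cdot\xi|}{\sigma^2}.
\end{equation}
Let $Z$ be the set of parameters that describe our subarc of $\Gamma_j^+$, which we may assume to start inside $C_j$. It consists of an interval of $\{r=0\}$ and possibly an interval of $\{s=s_*,\,r\ge0\}$, where $\gamma(s_*)$ is the last point of $C_j$. The map $x(s,r)$ has a fold along $r=0$. It is a local diffeomorphism along $F_{j+1}$, since $\alpha_{j+1}<\pi/2$. It therefore identifies a neighbourhood of $Z$ in $\{r\ge0\}$ with a neighbourhood of the subarc in $\overline\Omega$.

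Near $r=0$ we use both signs of $r$. The foot point of $x$ on $\partial\Omega$ and $\tilde r=\operatorname{sgn}(r)\sqrt t$ are smooth coordinates there. By Whitney's theorem \cite{Whitney}, a smooth function that is even in $\tilde r$ is a smooth function of $x$. Now $\partial_{\tilde r}\psi=2\sqrt b\,\tilde r^2+\Oh(\tilde r^3)$, so the odd part of $\psi$ is $\frac23\zeta^3$ with $\zeta=b^{1/6}\tilde r(1+\Oh(t))$ smooth. Hence
\[
\psi=\theta+\tfrac23\zeta^3,\qquad \rho:=\zeta^2=b^{1/3}t+\Oh(t^2),\qquad\xi=\nabla\theta+\zeta\nabla\rho,
\]
where $\theta$ and $\rho$ are smooth functions of $x$ up to the boundary. The equation $|\xi|^2=x_1$ splits into
\[
|\nabla\theta|^2+\rho|\nabla\rho|^2=x_1,\qquad\nabla\theta\cdot\nabla\rho=0 .
\]
On the boundary $\nabla\theta=p$. Differentiating the second equation in $t$ gives $\partial_t^2\theta=-\sigma b'/3b$ there, so
\begin{equation}\label{eq:laptheta}
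\Delta\theta=\sigma'-\sigma b'/3b\qquad\text{on }\partial\Omega .
\end{equation}

Every smooth function $a(s,r)$ can be written uniquely, near $r=0$, as $f(x)+\zeta g(x)$ with $f,g$ smooth. Since $\partial_r\zeta=|\nabla\rho|^2$,
\[
\partial_ra=2(\nabla\theta+\zeta\nabla\rho)\cdot(\nabla f+\zeta\nabla g)+|\nabla\rho|^2g .
\]
At $r=0$ this equals $2\sigma f'+b^{2/3}g$. We can therefore solve any equation $\partial_ra+\mathsf c\,a=H$ with $g|_{\partial\Omega}$ prescribed. We first solve
\begin{equation}\label{eq:ode}
2\sigma f'+\mathsf c f=H-b^{2/3}g
\end{equation}
for $f$ on the boundary, and then integrate along the rays from $a(s,0)=f$. As $b>0$, the resulting $g$ has the prescribed boundary values.

In this way we define $\psi_1=\theta_1+\zeta\rho_1$ by $\partial_r\psi_1=-z_1$ and $\rho_1|_{\partial\Omega}=-z_1$. Equation \eqref{eq:ode} becomes $2\sigma\theta_1'=z_1(b^{2/3}-1)$, so we may take $\psi_1=\phi_1$ on $Z$.

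\emph{Step 2: the amplitude.} Put $\Theta=\theta+\eps^2\theta_1$ and $R=\rho+\eps^2\rho_1$. Near $C_j$ we set
\[
v=e^{-\Theta/h}(fA+gB),\qquad A=\Ai(R/\eps^2),\quad B=-\eps\Ai'(R/\eps^2).
\]
This vanishes on the boundary if $g$ does. From $h\nabla A=-B\nabla R$ and $h\nabla B=-RA\nabla R$ we get $(\Lc-\lambda)v=e^{-\Theta/h}(f^\sharp A+g^\sharp B)$, where
\begin{align*}
f^\sharp&=(\mathcal V-E_0)f-RE_1g-h^2\Delta f\\
&\qquad+h\big[2\nabla\Theta\cdot\nabla f+2R\nabla R\cdot\nabla g+f\Delta\Theta+g(|\nabla R|^2+R\Delta R)\big],\\
g^\sharp&=(\mathcal V-E_0)g-E_1f-h^2\Delta g\\
&\qquad+h\big[2\nabla\Theta\cdot\nabla g+2\nabla R\cdot\nabla f+g\Delta\Theta+f\Delta R\big],
\end{align*}
and $E_0=|\nabla\Theta|^2+R|\nabla R|^2$, $E_1=2\nabla\Theta\cdot\nabla R$. The coefficient of $\eps^2$ in $E_0+\zeta E_1$ is $\partial_r\psi_1=-z_1$. Thus $E_0=x_1-z_1\eps^2+\Oh(\eps^4)$ and $E_1=\Oh(\eps^4)$. With $a=f+\zeta g$ it follows that
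\[
f^\sharp+\zeta g^\sharp=h\big[\partial_ra+(\Delta\theta+\zeta\Delta\rho-\mu)a\big]+\eps^4\,\mathcal R(f,g).
\]
Here $\mathcal R$ is a differential operator with smooth coefficients, polynomial in $\eps$.

By Step 1 we can solve $f^\sharp=g^\sharp=0$ in formal series $a\sim\sum_i\eps^ia_i$, with $g_i|_{\partial\Omega}=0$ for all $i$. We take Borel sums, uniformly in $\beta_1$ and $\Lambda$, that keep $g|_{\partial\Omega}=0$. By \eqref{eq:laptheta} and \eqref{eq:ode}, the leading term can be chosen as
\[
f_0=\sigma^{-1/2}b^{1/6}e^{I}\qquad\text{on }C_j .
\]
Over $C_j$ we have $\Theta-\Phi=\Oh(t^2+\eps^2t)$ and $R/\eps^2=b^{1/3}\hat t-z_1+\Oh(\eps^2(\hat t+\hat t^2))$, also after differentiation in $\ell$. This gives \eqref{eq:layer} in a thin neighbourhood.

Where $r$ is small but bounded away from zero, the expansion of $\Ai$ at $+\infty$ gives
\begin{equation}\label{eq:wkb}
v=\frac{\eps^{1/2}}{2\sqrt\pi}\,\hat a\,e^{-(\psi+\eps^2\psi_1)/h},\qquad \hat a\sim\sum_i\eps^i\hat a_i,\quad\hat a_0=\zeta^{-1/2}a_0 .
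\end{equation}
The $\hat a_i$ solve the usual transport equations, the first of which is $\partial_r\hat a_0+(\Delta\psi-\mu)\hat a_0=0$. We continue them along the rays near $F_{j+1}$, take a Borel sum, and join the two definitions with a cut-off. The result is $v_j^+$.

\emph{Step 3: the size.} We have $|A|+|B|\le C\exp(-\frac23R_+^{3/2}/h)$. For $r\ge0$, convexity gives $\Theta+\frac23R_+^{3/2}\ge\psi+\eps^2\psi_1$. So \eqref{eq:size} follows once we show that
\begin{equation}\label{eq:compare}
\psi+\eps^2\psi_1-\Phi\ge c\varrho^3-Ch,\qquad\varrho=\dist((s,r),Z).
\end{equation}
Here we use a slightly longer subarc to define $Z$. The function $\psi_1-\phi_1$ is Lipschitz in $(s,r)$ and vanishes on $Z$, so it is $\Oh(\varrho)$. Since $\eps^2\varrho\le\eta\varrho^3+C_\eta h$ for every $\eta>0$, it suffices to prove that $\mathcal D=\psi-\phi$ is at least $c\varrho^3$.

Along each ray,
\[
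\partial_r\mathcal D=|\xi-\nabla\phi|^2+U\ge0 .
\]
If $s\le s_*$, then $\mathcal D(s,0)=0$. For $r\le c\varrho$ the ray lies over $C_j$, where $U\ge ct\ge cr^2$, and integration gives the claim. If $s>s_*$, then $\varrho=s-s_*$ and
\[
2\sigma\,\partial_s\mathcal D(s,0)=|p-\nabla\phi|^2+U .
\]
The boundary leaves $F_{j+1}$ at a distance $\Oh(\varrho^2)$. By $2\sigma p'=e_1-b\nu$ and $\dot\xi=e_1$, we have $p-\nabla\phi=-\varrho\,b\nu/2\sigma+\Oh(\varrho^2)$ there. Hence $\mathcal D(s,r)\ge\mathcal D(s,0)\ge c\varrho^3$.
\end{proof}

Fix a cut-off $\chi_0(n)$ with small support, equal to one near zero, and define the flux
\[
W(u,v;\ell)=h\int\chi_0(n)\,(u\,\partial v-v\,\partial u)\dd n .
\]
Suppose that $w$ is tempered near a subarc of $\Gamma_j^-$, vanishes on $\partial\Omega$, and that $e^{\Phi/h}(\Lc-\lambda)w=\Oh(h^\infty)$ in $L^2$ there. Apply the divergence theorem to $\chi_0(w\nabla v_j^--v_j^-\nabla w)$ between two fibres, and use \eqref{eq:size}. This shows that $W(w,v_j^-;\ell)$ is independent of $\ell$ modulo $\Oh(h^\infty)$, and we denote it by $W(w,v_j^-)$. Averaging in $\ell$ shows that it is $\Oh(h^{-C})$, and that it is $\Oh(h^\infty)$ if $w$ is negligible near one point of the subarc.

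\begin{lemma}\label{lem:flux}
We have
\[
W(v_j^+,v_j^-)=2\mathfrak a^2\eps^2\,(1+\Oh(\eps)),\qquad
\frac{W(v_{j-1}^+,v_j^-)}{W(v_j^+,v_j^-)}=h^{1/6}D_j\,(1+\Oh(\eps)).
\]
\end{lemma}

\begin{proof}
The first formula follows from \eqref{eq:layer}, from $\partial\Phi=\sigma+\Oh(t+\eps^2)$ and from $\int_{-z_1}^\infty\Ai^2=\mathfrak a^2$.

The numerator in the second is computed on $F_j$. Let $r\in[0,T_j]$ be the time on this arc, and in this proof let $p$ and $p'$ be the values of $\xi$ at its two ends. Put
\[
J^+=r\,p\cdot\xi/|\xi|,\qquad J^-=(T_j-r)\,p'\cdot\xi/|\xi| .
\]
Superscripts $+$ and $-$ refer to $v_{j-1}^+$ and $v_j^-$. Since $\partial_r\log\mathcal J=2\Delta\psi$, the quantity $\hat a_0^+\mathcal J^{1/2}e^{-I}$ is constant along $F_j$. We evaluate it as $r\to0$, using $\zeta\sim b_j^{2/3}r$ and \eqref{eq:fold}, and we do the same for $\hat a_0^-$ as $r\to T_j$. The result is
\[
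\hat a_0^+=b_j^{-1/6}\Big(\frac{|p|}{|\xi|J^+}\Big)^{1/2}e^{I},\qquad
\hat a_0^-=(b_j')^{-1/6}\Big(\frac{|p'|}{|\xi|J^-}\Big)^{1/2}e^{-I}.
\]
On $F_j$ the functions $\psi^++\psi^-$, $\nabla(\psi^++\psi^-)$ and $\psi_1^++\psi_1^-$ vanish. By \eqref{eq:fold}, $J^\pm$ is a constant multiple of the normal component of $\partial_sx$ for the corresponding family of rays. Since $\dot x=2\xi$, this gives $\partial_n^2\psi^\pm=\pm\dot J^\pm/2J^\pm$. The Wronskian of $J^+$ and $J^-$ is constant by \eqref{eq:jacobi}, and evaluating it at $r=0$ gives
\[
\partial_n^2(\psi^++\psi^-)=\frac{T_j\,p\cdot p'}{2J^+J^-}>0 .
\]
The term $\eps^2(\psi_1^++\psi_1^-)$ moves the minimum of the phase by $\Oh(\eps^2)$ and changes its value by $\Oh(\eps^4)=\Oh(\eps h)$. Laplace's method and \eqref{eq:wkb} now give
\begin{align*}
W(v_{j-1}^+,v_j^-)&=(1+\Oh(\eps))\,2|\xi|\,\frac{\eps}{4\pi}\,\hat a_0^+\hat a_0^-\Big(\frac{4\pi hJ^+J^-}{T_j\,p\cdot p'}\Big)^{1/2}\\
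&=(1+\Oh(\eps))\,\frac{\eps h^{1/2}}{(b_jb_j')^{1/6}\sqrt{\pi T_j\cos\alpha_j}} .\qedhere
\end{align*}
\end{proof}

The next result replaces an analysis of the points where $\Gamma$ returns to the wall. It says that the flux determines the solution from then on.

\begin{proposition}\label{prop:select}
Let $u$ solve $(\Lc-\lambda)u=0$ near an open subarc of $\Gamma_j^+$ that starts inside $C_j$, with $u=0$ on $\partial\Omega$. Suppose that $u$ is tempered there, and that $e^{\Phi/h}u$ and $e^{\Phi/h}\nabla u$ are exponentially small in $L^2$ on compact sets disjoint from $\Gamma$. Then $u-c_jv_j^+$ is negligible near every compact part of the subarc, where
\[
c_j=W(u,v_j^-)/W(v_j^+,v_j^-).
\]
\end{proposition}

\begin{proof}
We have $c_j=\Oh(h^{-C})$. Hence $w=u-c_jv_j^+$ is tempered, and $e^{\Phi/h}(\Lc-\lambda)(\chi_0w)=\Oh(h^\infty)$ in $L^2$ over the interior of $C_j$, where we work first. Put $\tilde w=\chi_0e^{\Phi/h}w$ and $\tilde v=e^{-\Phi/h}v_j^-$. By the choice of $c_j$, locally uniformly in $\ell$,
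\[
\Oh(h^\infty)=W(w,v_j^-;\ell)=\int\big(2(\partial\Phi)\tilde w\tilde v+h\tilde w\,\partial\tilde v-h\tilde v\,\partial\tilde w\big)\dd t .
\]
By \eqref{eq:layer}, $\tilde v$ is a multiple of $e_\ell$ up to a relative error $\Oh(\eps)$, and $\partial\Phi$ is close to $\sigma>0$. Therefore
\[
\Big|\int\tilde we_\ell\dd t\Big|\le C\|h\partial\tilde w\|_\ell+C\eps\|\tilde w\|_\ell+\Oh(h^\infty).
\]
Let $\chi(\ell)$ be a smooth cut-off supported in this part of the arc. We insert the last bound in Lemma \ref{lem:fibre}. The resulting term $C\eps^2\|h\partial(\chi\tilde w)\|^2$ is absorbed by the tangential part of $Q_\Phi$, and we get
\[
Q_\Phi(\chi\tilde w)\ge c\eps^2\|\chi\tilde w\|^2-Ch^2\|\tilde w\|^2_{L^2(\supp\chi)}-\Oh(h^\infty).
\]
On the other hand, integration by parts gives
\begin{align*}
Q_\Phi(\chi\tilde w)&=\big\langle e^{\Phi/h}(\Lc-\lambda)(\chi_0w),\chi^2\tilde w\big\rangle+\int\big(2h\chi\nabla\chi\cdot\nabla\Phi+h^2|\nabla\chi|^2\big)\tilde w^2\dd x\\
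&\le Ch\|\tilde w\|^2_{L^2(\supp\chi)}+\Oh(h^\infty).
\end{align*}
Thus $\|\chi\tilde w\|^2\le C\eps\|\tilde w\|_{L^2(\supp\chi)}^2+\Oh(h^\infty)$. Iterating with nested cut-offs, we gain any power of $\eps$. The upper bound for $Q_\Phi$ then controls the gradient. So $w$ is negligible near the compact parts of the subarc that are interior to $C_j$.

To go further, let $\ell_1<\ell_2$ be parameters on the subarc, and fix $\Phi_*$ between $\phi_0(\ell_1)$ and $\phi_0(\ell_2)$. Apply Proposition \ref{prop:agmon} to $\chi w$. Here $\chi$ is now a smooth cut-off in $x$, equal to one near the part of $\Gamma$ from an interior point of $C_j$ up to $\Gamma(\ell_2)$, whose support begins inside $C_j$. The support of $\nabla\chi$ is covered by three sets. On the first, near the interior of $C_j$, the function $w$ is negligible. On the second, away from $\Gamma$, the weighted norm of $w$ is exponentially small. On the third, near $\Gamma$ beyond $\ell_2$, we have $\Psi\le\Phi-c$ and $w$ is tempered. The right side in Proposition \ref{prop:agmon} is therefore $\Oh(h^\infty)$, and $w$ is negligible up to $\Gamma(\ell_1)$.
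\end{proof}

\section{Proof of Theorem \ref{thm:gap}}\label{sec:gap}

We first describe the eigenfunction of a single well along $\Gamma$, and then compute the interaction of the two wells.

Fix a small $\delta_1>0$. Let $B_\pm$ be the disc of radius $2\delta_1$ about $X_\pm$, and let $\Lc^\pm$ be the Dirichlet realisation of $\Lc$ on $\Omega_\pm=\Omega\setminus\overline{B(X_\mp,\delta_1)}$. On $\Omega_\pm$ we have $|x_2-y_\pm|^2\le Cx_1$, and hence $h|x_2-y_\pm|\le C(\eps^2x_1+\eps^4)$. By \eqref{eq:ladder} and the min--max principle,
\begin{equation}\label{eq:onewell}
\lambda_i(\Lc^\pm)=z_1\eps^2+h\big((2i-1)\omega_\pm+\beta y_\pm\big)+\Oh(\eps^4)
\end{equation}
for fixed $i$ and bounded $\beta$. Let $\lambda^\pm=\lambda_{k_\pm}(\Lc^\pm)$, with normalised eigenfunction $u_\pm$. Since $\langle x_1u_\pm,u_\pm\rangle=\Oh(\eps^2)$, we have $\partial_\beta\lambda^\pm=h\langle x_2u_\pm,u_\pm\rangle=h(y_\pm+\Oh(\eps))$. So there is $\beta_h=\beta_0+\Oh(\eps)$ with
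\begin{equation}\label{eq:detune}
2\tau:=\lambda^+-\lambda^-=h(y_+-y_-)(\beta-\beta_h)(1+\Oh(\eps)).
\end{equation}
In the symmetric case $\lambda^+=\lambda^-$ at $\beta=0$, so $\beta_h=0$.

Agmon's identity with the weight $(1-\eta)d_\pm$ gives the standard bound
\begin{equation}\label{eq:crude}
\|e^{d_\pm/h}u_\pm\|+\|e^{d_\pm/h}\nabla u_\pm\|\le C_\eta e^{\eta/h}\qquad\text{for every }\eta>0 .
\end{equation}
By Lemma \ref{lem:sub}, $e^{\Phi/h}u_-$ and $e^{\Phi/h}\nabla u_-$ are thus exponentially small on compact sets near $\Gamma$ and disjoint from it. Next apply Proposition \ref{prop:agmon} to $\chi u_-$, where $\chi=1$ near $\Gamma([0,\ell_2])$ and $\Phi_*<\phi_0(\ell_2)$. On the support of $\nabla\chi$ we have $d_-\ge\Psi+c$. We conclude that $u_-$ is tempered near the whole part of $\Gamma$ outside $B_+$.

Let $f_\pm>0$ be the constants
\begin{align*}
f_-&=\lim_{\delta\to0_+}\delta^{1-k_-}(\omega_-\delta)^{-1/2}e^{I(\delta)},\\
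f_+&=\lim_{\delta\to0_+}\delta^{1-k_+}(\omega_+\delta)^{-1/2}e^{-I(L-\delta)} .
\end{align*}

\begin{lemma}\label{lem:well}
Let $\beta=\beta_0+\Oh(\eps)$ and $\lambda=\lambda^-$. The wave $v_0^+$ and the sign of $u_-$ can be chosen so that $u_--N_-v_0^+$ is negligible near the part of $\Gamma_0^+$ outside $B_+$, where
\[
N_\pm=\frac{1+\Oh(\eps)}{\mathfrak a\,\eps f_\pm}\Big(\frac{\omega_\pm}{\pi h}\Big)^{1/4}\frac{(2\omega_\pm/h)^{(k_\pm-1)/2}}{\sqrt{(k_\pm-1)!}} .
\]
\end{lemma}

\begin{proof}
We extend the construction of $v=v_0^+$ across $X_-$, with $\Lambda$ to be determined. Take for $\sigma(s)=\omega_-s+\Oh(s^2)$ the smooth signed square root of $\gamma_1$. Then $p$ is smooth and $\mathcal J=2b|r(1+2r\sigma')|$, so the fold persists. The equation for $\theta_1$ has a smooth solution, since $b=1+\Oh(s^2)$.

Only the boundary equation for the amplitudes,
\[
2\sigma f'+(\sigma'-\sigma b'/3b-\mu)f=H,
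\]
is singular at $s=0$. As $\mu(X_-)=(2k_--1)\omega_-$, the homogeneous solution is $f_0=s^{k_--1}\tilde f$, with $\tilde f$ smooth and $\tilde f(0)=f_-$. Writing $f=\tilde fy$ turns the equation into
\[
sy'-(k_--1)y=sH/(2\sigma\tilde f).
\]
This has a smooth solution exactly when the Taylor coefficient of $s^{k_--1}$ on the right vanishes. That coefficient is not zero for $H=f_0$. If $\Lambda\sim\sum_i\eps^i\Lambda_i$, then the equation for $f_{i+1}$ has $H=\Lambda_if_0$ plus known terms. So we can choose the $\Lambda_i$ to solve all the equations. The bound \eqref{eq:compare} remains true near $X_-$, because $\mathcal D(s,0)\ge cs^2$ for $s<0$ and $U\ge ct$ there.

Let $\chi$ be a cut-off equal to one near $X_-$. In the variables $\hat s=s/\sqrt h$ and $\hat t=t/\eps^2$, Taylor's formula expands $\chi v$ in powers of $h^{1/6}$, with rapidly decaying coefficients. On the boundary,
\[
\partial_{\hat t}v=\mathfrak a\,e^{-\Theta/h}\hat f,\qquad \hat f=f\,\partial_tR-h\,\partial_tg=b^{1/3}f_0+\Oh(\eps)\ \text{ in }C^\infty .
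\]
Hence the coefficient of $\hat s^{k_--1}$ in the expansion of $\hat f$ is
\begin{equation}\label{eq:top}
h^{(k_--1)/2}(f_-+\Oh(\eps)).
\end{equation}
In particular the expansion of $\chi v$ is not zero, and $\|\chi v\|\ge h^C$. So $\chi v$ is a quasimode with relative error $\Oh(h^\infty)$. The levels \eqref{eq:onewell} are at least $ch$ apart. It follows that the quasi-eigenvalue is $\lambda^-+\Oh(h^\infty)$, and that
\begin{equation}\label{eq:L2}
\|u_--N_-\chi v\|=\Oh(h^\infty),\qquad N_-:=\|\chi v\|^{-1}.
\end{equation}

To find $N_-$, let $P$ be the monic orthogonal polynomial of degree $k_--1$ for the weight $e^{-\omega_-\hat s^2}$. The product $\chi P(\hat s)e^{-\omega_-\hat s^2/2}\Ai(\hat t-z_1)$ is a quasimode for the same level, with relative error $\Oh(\eps^4)$. Therefore, up to terms of relative order $\eps$, the expansion of $\chi v$ is a multiple of this product. On the boundary $e^{-\Theta/h}=e^{-\omega_-\hat s^2/2}(1+\Oh(h^{1/2}))$ for bounded $\hat s$. Comparing the coefficients of $\hat s^{k_--1}$ in $\partial_{\hat t}v$, we see that the multiple is \eqref{eq:top}. The formula for $N_-$ now follows from
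\[
\int_\R P^2e^{-\omega_-\hat s^2}\dd\hat s=\sqrt{\pi/\omega_-}\,(k_--1)!\,(2\omega_-)^{1-k_-}.
\]

Finally, apply Proposition \ref{prop:agmon} to a cut-off of $u_--N_-v$, with the cut-off equal to one near $X_-$ and along the chosen subarc. The commutator is estimated as at the end of the proof of Proposition \ref{prop:select}. The last term in Proposition \ref{prop:agmon} is $\Oh(h^\infty)$ by \eqref{eq:L2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
\emph{Step 1: reduction to a matrix.} Take $\delta_1$ so small that $d_\pm>\frac{19}{20}S$ on $B_\mp\cap\overline\Omega$, and put $\Ec=e^{-9S/(10h)}$. Let $\tilde u_\pm=\chi_\pm u_\pm$, where $\chi_\pm$ vanishes near $\overline{B(X_\mp,\delta_1)}$ and equals one outside $B_\mp$. Then $r_\pm=(\Lc-\lambda^\pm)\tilde u_\pm$ is supported in $B_\mp$. By \eqref{eq:crude} and $d_-+d_+\ge S$,
\[
\|r_\pm\|+|\langle\tilde u_-,\tilde u_+\rangle|=\Oh(\Ec),\qquad
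\big|\|\tilde u_\pm\|^2-1\big|+|\langle r_\pm,\tilde u_\pm\rangle|=\Oh(\Ec^2).
\]

The low eigenvalues of $\Lc$ agree, in order, with those of $\Lc^-\oplus\Lc^+$ up to $\Oh(h^2)$. The lower bound comes from a fixed partition of unity, and the upper bound from the cut-off eigenfunctions. Let $|\beta-\beta_0|\le\min(\omega_-,\omega_+)/(y_+-y_-)$. By \eqref{eq:onewell}, the eigenvalues $\lambda_{k-1}(\Lc)$ and $\lambda_k(\Lc)$ then correspond to $\lambda^\pm$, and they are at least $ch$ away from the rest of the spectrum. Their spectral projector $\Pi$ thus satisfies $(1-\Pi)\tilde u_\pm=\Oh(\Ec/h)$.

Up to errors $\Oh(\Ec^2h^{-2})$, the Gram matrix of the basis $\Pi\tilde u_\pm$ and the matrix of the form of $\Lc-\frac12(\lambda^-+\lambda^+)$ in this basis are
\[
\begin{pmatrix}1&\mathfrak g\\\mathfrak g&1\end{pmatrix}
\quad\text{and}\quad
\begin{pmatrix}-\tau&\mathfrak w\\\mathfrak w&\tau\end{pmatrix},
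\]
where $\mathfrak g=\langle\tilde u_-,\tilde u_+\rangle$ and $\mathfrak w=\frac12(\langle r_-,\tilde u_+\rangle+\langle\tilde u_-,r_+\rangle)$. In the orthonormalisation the terms $\mathfrak g\tau$ cancel, and $\mathfrak g\mathfrak w=\Oh(\Ec^2)$. Hence
\begin{equation}\label{eq:matrix}
\lambda_k(\Lc)-\lambda_{k-1}(\Lc)=2\sqrt{\tau^2+\mathfrak w^2}+\Oh(\Ec^2h^{-2}).
\end{equation}
If $|\tau|>\Ec^{1/2}$, the theorem follows from \eqref{eq:detune}, since $\mathfrak w$ and $G(h)$ are $\Oh(\Ec)$. So we assume $|\tau|\le\Ec^{1/2}$. Then $\beta=\beta_0+\Oh(\eps)$ and $\lambda^+=\lambda^-+\Oh(h^\infty)$, and it remains to show that $2|\mathfrak w|=(1+\Oh(\eps))G(h)$.

\emph{Step 2: $\mathfrak w$ as a flux.} We have $\langle r_-,\tilde u_+\rangle-\langle\tilde u_-,r_+\rangle=2\tau\mathfrak g=\Oh(\Ec^{3/2})$. Choose a smooth function $\Xi$ equal to $0$ on $B_-$ and to $1$ on $B_+$. Near $\Gamma$, let it be a function of $\ell$ that varies only on a short subarc of $C_m$ outside both discs. Green's formula gives
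\[
h^2\int_\Omega(\tilde u_-\nabla\tilde u_+-\tilde u_+\nabla\tilde u_-)\cdot\nabla\Xi\dd x=-\langle r_-,\tilde u_+\rangle+\Oh(\Ec^{3/2}).
\]
As $\Gamma$ is the only minimal path, $d_-+d_+\ge S+c$ outside any neighbourhood of $\Gamma$. By \eqref{eq:crude},
\begin{equation}\label{eq:wflux}
\mathfrak w=-h\int\Xi'(\ell)\,W(u_-,u_+;\ell)\dd\ell+\Oh(e^{-(S+c)/h}).
\end{equation}

\emph{Step 3: transport along $\Gamma$.} By Lemma \ref{lem:well}, $u_--c_0v_0^+$ is negligible near $\Gamma_0^+$ outside $B_+$, with $c_0=N_-$. Suppose that $u_--c_{j-1}v_{j-1}^+$ is negligible near $\Gamma_{j-1}^+$. Since $u_-$ is tempered, its flux against $v_j^-$ is conserved along $\Gamma_j^-$, through the point where $F_j$ meets $C_j$. Evaluating it on $F_j$ gives
\[
W(u_-,v_j^-)=c_{j-1}W(v_{j-1}^+,v_j^-)+\Oh(h^\infty).
\]
By Proposition \ref{prop:select} and Lemma \ref{lem:flux}, $u_--c_jv_j^+$ is negligible near $\Gamma_j^+$ outside $B_+$, with $c_j=c_{j-1}h^{1/6}D_j(1+\Oh(\eps))$. Hence
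\[
c_m=(1+\Oh(\eps))\,N_-h^{m/6}\prod_{j=1}^mD_j .
\]

Now apply Lemma \ref{lem:well} to the reversed path, whose weight is $S+\eps^2S_1-\Phi$. Near the support of $\Xi'$ it shows that, for a suitable choice of $v_m^-$,
\[
e^{S/h+S_1/\eps}\,u_+=N_+v_m^-+\Oh(h^\infty)e^{\Phi/h}
\]
in $L^2$, together with the gradient. Lemma \ref{lem:flux} holds for any choice of the waves, because it uses only their leading terms. Inserting the two approximations in \eqref{eq:wflux}, we obtain
\[
2|\mathfrak w|=(1+\Oh(\eps))\,4\mathfrak a^2\eps^2h\,N_-N_+\,h^{m/6}\prod_{j=1}^mD_j\;e^{-S/h-S_1/\eps}.
\]
Since
\[
\frac1{f_-f_+}=\sqrt{\omega_-\omega_+}\,\lim_{\delta\to0_+}\delta^{k-1}e^{I(L-\delta)-I(\delta)},
\]
the right side is $(1+\Oh(\eps))G(h)$. Together with \eqref{eq:detune} and \eqref{eq:matrix}, this completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:dense}}\label{sec:dense}

We perturb the boundary twice. The first perturbation makes all minimal paths non-degenerate, and the second removes all but one. We use the fact that shortest paths in a Riemannian manifold with smooth boundary are $C^1$; see \cite{ABB}. It applies to the Agmon metric away from $X_\pm$.

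\begin{proof}[Proof of Theorem \ref{thm:dense}]
\emph{Step 1: tangent rays.} On the surface $|\xi|^2=x_1$ the map
\[
\varpi(x,\xi)=(\xi_2,\;x_2-2\xi_1\xi_2)
\]
is a submersion onto $\R^2$, and its fibres are the rays \eqref{eq:ray}. Call $(x,\xi)$ \emph{glancing} if $x\in\partial\Omega$ and $\xi$ is tangent to $\partial\Omega$. Glancing points have the form $(\gamma(s),\pm\sigma(s)\gamma'(s))$. Away from $X_\pm$, the identity $2\sigma p'=e_1-b\nu$ gives
\begin{equation}\label{eq:dpi}
\frac{\mathrm d\varpi}{\mathrm ds}=-\frac{b}{2\sigma}\,\mathrm d\varpi(0,\nu),\qquad \mathrm d\varpi(0,\nu)\ne0,
\end{equation}
for a suitable orientation. Near $X_\pm$, the second component of $\varpi$ is $x_2+\Oh(|s|^3)$. It is independent of the sign of $\xi$ and strictly monotone in $s$. We can therefore fix two small closed arcs about $X_\pm$, on which $b>0$, such that glancing points with different base points in their union lie on different rays.

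Displace the boundary in the normal direction by $\chi\,\mathsf p$. Here $\chi\ge0$ is smooth and vanishes exactly on the two arcs. On each component of $\partial\Omega$, the function $\mathsf p$ is a small trigonometric polynomial of a fixed degree, large enough to prescribe its $2$-jets at any three points. Such displacements preserve (A1). Consider the following equations, for glancing points $g,g',g''$ with distinct base points:
\begin{gather*}
b=0;\qquad \varpi(g)=\varpi(g');\qquad\varpi(g)=\varpi(g')=\varpi(g'');\\
\varpi(g)=\varpi(X_\pm,0)\quad\text{with }g\ne(X_\pm,0).
\end{gather*}
In a solution of the second or third, all but at most one of the base points lie in $\{\chi>0\}$. In a solution of the first or fourth, the base point does. At such points the position, tangent and curvature of the boundary can be varied independently. So each equation is regular in the base points and $\mathsf p$ together. By Sard's theorem, for almost every $\mathsf p$ the zeros of $b$ are simple, the solutions of the second equation are non-degenerate, and the last two equations have no solutions. We fix such a $\mathsf p$.

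\emph{Step 2: minimal paths.} Let $\Gamma$ be any minimal path. Each component of $\Gamma\cap\Omega$ is an arc of a ray with glancing endpoints. Neither endpoint is $X_\pm$, because the fourth equation has no solution. The vectors \eqref{eq:dpi} at the two ends are linearly independent. Hence $b\ne0$ at both ends, and in fact $b>0$, since the arc lies in $\Omega$ and $t=br^2+\Oh(r^3)$.

By \eqref{eq:fold}, these two vectors correspond to non-zero multiples of the Jacobi fields $J^\pm$ in the proof of Lemma \ref{lem:flux}. Their Wronskian is a multiple of $\cos\alpha$, where $\alpha$ is the turning angle of the arc. So $\cos\alpha\neq0$. A minimising geodesic has no conjugate point in its interior, which means that $J^+$ does not vanish before the end of the arc. Thus $\alpha<\pi/2$.

There are only finitely many such arcs. Otherwise some would be arbitrarily short, and they could not accumulate at $X_\pm$ by Step 1. For a short arc, \eqref{eq:dpi} forces $b$ to be negative somewhere between the two endpoints. Then $b$ would have two zeros arbitrarily close to each other, which is impossible.

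The remaining pieces of $\Gamma$ are boundary arcs. They have positive length, because the third and fourth equations have no solutions. Pushing one of them inwards by a function $\eta\ge0$ changes the Agmon length by $\int b\eta/(2\sigma)\dd s$ to first order. So $b\ge0$ on it. As the zeros of $b$ are simple and $b>0$ at the ends, we have $b>0$ on the closed arc. Every minimal path therefore satisfies (A2), apart from uniqueness.

\emph{Step 3: uniqueness.} By the first part of Lemma \ref{lem:sub}, each minimal path has a neighbourhood that contains no other. The set of minimal paths is compact by the Arzel\`a--Ascoli theorem, so it is finite. Choose one, $\Gamma$, whose contact set $\Gamma\cap\partial\Omega$ is minimal under inclusion.

Push the boundary inwards by a small smooth function that vanishes exactly on this contact set, and to infinite order there. The arcs $F_j$ stay in the new domain, since they leave the wall quadratically. So $\Gamma$ is still a minimal path, with the same properties. Any minimal path $\widetilde\Gamma$ of the new domain is also one of the old domain, and it can meet the old boundary only in $\Gamma\cap\partial\Omega$. By the choice of $\Gamma$, the two contact sets are equal. Both paths run through this set in order of increasing $d_-$, and both leave each boundary arc along the tangent ray. Hence $\widetilde\Gamma=\Gamma$, and the new domain satisfies (A1) and (A2).
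\end{proof}

\end{document}
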